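\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{\rm d}}}
\def\mR{{\mathbb R}}
\def\mE{{\mathbb E}}
\def\mS{{\mathbb S}}
\def\sL{{\mathscr L}}
\def\sX{{\mathscr X}}
\def\sF{{\mathscr F}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\se{{\mathsf e}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\err}{err}
\allowdisplaybreaks

\begin{document}

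\title[Diffusion approximation without fast regularity]{Diffusion approximation without regularity in the fast variable: a dimension threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known rates in the diffusion approximation of fully coupled stochastic differential equations do not involve the H\"older exponent of the coefficients in the fast variable. We determine in which dimensions regularity in this variable can be dropped altogether. In dimensions one and two it can: the Poisson equation is as smooth in its parameter as the data, and the known rates hold, for coefficients that are only measurable in the fast variable. In every dimension $d\geq3$ the theory breaks down, and it does so generically. We consider uniformly elliptic, recurrent systems with $C^\infty$ coefficients, all of whose derivatives in the slow variable are bounded. For a residual set of fast diffusion matrices, the averaged drift is nowhere H\"older continuous, the averaging principle violates any prescribed rate, and the slow motion has no diffusion limit although the centering condition holds. In fact every diffusion in a large class is its limit along some sequence of scale parameters. The proof rests on a universality theorem for iterated laminates of nondivergence form operators.
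\end{abstract}

\maketitle

\section{Introduction}

\subsection{Poisson equation in the whole space}
Our starting point is the equation
\begin{align}\label{poisson}
\sL_0(x,y)u(x,y)=\bar f(y)-f(x,y),\qquad x\in\mR^d,
\end{align}
in which $y\in\mR^{d_2}$ is a parameter and
$$
\sL_0(x,y):=a(x,y):\nabla_x^2+b(x,y)\cdot\nabla_x .
$$
Here $\bar f(y):=\mu^y(f(\cdot,y))$, and $\mu^y$ is the invariant measure of the frozen equation
\begin{align}\label{frozen}
\dif X^y_t=b(X^y_t,y)\dif t+\sqrt{2a(X_t^y,y)}\,\dif W^1_t .
\end{align}
Limit theorems for multiscale systems require information on how $u$ and $\bar f$ depend on $y$. The basic results are due to Pardoux and Veretennikov \cite{PV1,PV2}; see also \cite{BSV,Ve}. R\"ockner and Xie \cite{RX} proved that $u$ and $\bar f$ are as regular in $y$ as the data, as soon as the data are $\delta$-H\"older continuous in $x$ for some $\delta>0$. Xie and Zhang \cite{XZ} recently allowed the H\"older norms to grow polynomially.

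These arguments use a quantitative modulus of continuity of $a$ in $x$, but the regularity in $y$ that they produce does not depend on the modulus. Moreover, ellipticity and recurrence alone already bound $u$ and the speed of convergence of ergodic averages (Lemma \ref{apriori} below). One may therefore expect the modulus to be a technical convenience. We show that this is true for $d\leq2$ ({\bf Theorem \ref{thmP}}) and false for $d\geq3$.

\subsection{Diffusion approximations}
The question matters because of the fully coupled system
\begin{equation}\label{sde}
\left\{\begin{aligned}
\dif X^\eps_t&=\big[\eps^{-2}b+\eps^{-1}c\big](X^\eps_t,Y^\eps_t)\dif t+\eps^{-1}\sqrt{2a(X^\eps_t,Y^\eps_t)}\,\dif W^1_t,\\
\dif Y^\eps_t&=\big[F+\eps^{-1}H\big](X^\eps_t,Y^\eps_t)\dif t+\sqrt2\,G(X^\eps_t,Y^\eps_t)\dif W^2_t,
\end{aligned}\right.
\end{equation}
where $W^1,W^2$ are independent Brownian motions and the initial point is fixed. If $H$ is centered and the coefficients are regular, then $Y^\eps$ converges in law to a diffusion \cite{PSV,PV2}. Rates under H\"older conditions were obtained in \cite{RSX} for $c=H=0$, in \cite{RX} for the general system, and in \cite{XZ} uniformly in time. A conclusion emphasized in these three papers is that the convergence is governed by the regularity in the slow variable alone.

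For $d\leq2$ we prove this principle in its literal form: measurability in $x$ is enough ({\bf Theorem \ref{thmD}}). Our main result, {\bf Theorem \ref{thmN}}, is that for $d\geq3$ not only the rates but the diffusion approximation itself is lost. It suffices to look at
\begin{equation}\label{model}
\left\{\begin{aligned}
\dif X^\eps_t&=-\eps^{-2}\frac{X_t^\eps}{\sqrt{1+|X^\eps_t|^2}}\dif t+\eps^{-1}\sqrt{2a_0(X^\eps_t)+2a_1(X^\eps_t)\tanh Y^\eps_t}\,\dif W^1_t,\\
\dif Y^\eps_t&=\eps^{-1}\sin(X^{\eps,1}_t)\dif t+\sqrt2\,\dif W^2_t,
\end{aligned}\right.
\end{equation}
where $X^{\eps,1}$ is the first coordinate of $X^\eps$. We take $a_0,a_1$ smooth and even, with ellipticity constant $12$. This system has a unique strong solution. It satisfies every hypothesis of \cite{RX} except the uniform bound on the H\"older norm of $a$ in $x$. Yet for generic $(a_0,a_1)$, {\it every} one-dimensional diffusion with bounded continuous drift and continuous diffusion coefficient in $(0,\sqrt2\,]$ is a subsequential limit of $Y^\eps$.

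The reason is a universality property, {\bf Theorem \ref{thmU}}. When $d\geq3$, bounds on the $y$-derivatives of $a$ do not constrain the dynamics. Any small perturbation of the identity, however fast it oscillates in $y$, can be imitated by matrices that are affine in $\tanh y$ and have a fixed ellipticity constant. We build these matrices by lamination, that is, by alternating two matrices in thin layers. In the plane, laminating diagonal matrices along the axes gives arithmetic and harmonic means of the ratio of the eigenvalues. Neither mean amplifies a perturbation of the logarithm of that ratio. In three dimensions, four laminations produce a rational map with a repelling fixed point between two attracting ones. Its iterates act as a threshold element at no cost in ellipticity, and threshold elements generate all continuous functions of $y$. We can then make the fast coefficients run through many small loops as $y$ varies, and each loop pushes the slow variable by a prescribed amount.

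The closest earlier constructions concern a single operator, with no parameter. Nadirashvili \cite{Na} and Safonov \cite{Sa} showed that weak uniqueness can fail for measurable uniformly elliptic coefficients when $d\geq3$. Le, Sun and Tran \cite{LST} disproved interior $W^{1,1}$ estimates in dimension three. The idea of exploiting oscillations on many scales comes from that line of work. In Theorem \ref{thmN}, however, all equations are strongly well posed, and what fails is the limit theorem. Several other ingredients are classical. The formula for one laminate is a case of Freidlin's homogenization theorem \cite{Fr}, and iterated laminates are a standard tool for composites \cite{Mi}. Our duality argument for threshold elements is modelled on Cybenko's \cite{Cy}. Transport by slow loops is known in physics as a reversible ratchet \cite{Pa}. The positive results follow the scheme of \cite{RX}, with pointwise bounds on second derivatives replaced by Krylov's estimate.

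\vspace{2mm}
Section 2 contains the statements. Sections 3 and 4 prove the positive results. Section 5 is devoted to laminates, and Section 6 to the proof of the main theorem.

\vspace{2mm}
{\bf Notations:} We write $\w{x}=(1+|x|^2)^{1/2}$. The space of symmetric matrices is $\mS$, with inner product $A:B$ and norm $|A|$, and $\mS_\lambda$ is the set of those with spectrum in $[\lambda^{-1},\lambda]$. The norm of $L^p_m$ is $\|\w{x}^{-m}f\|_{L^p(\mR^d)}$; for $p=\infty$ we use Borel functions and the supremum norm. The space $W^{2,p}_m$ consists of the functions with $u,\nabla u,\nabla^2u\in L^p_m$. For a Banach space $E$ and a non-integer $\eta>0$, $C^\eta(E)$ is the H\"older space of bounded functions from $\mR^{d_2}$ to $E$. Thus $a\in C^\eta(L^\infty)$ imposes no regularity in $x$. Finally, $\dist$ is the Prokhorov distance between laws on the space of continuous paths.

\section{Assumptions and main results}

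All coefficients are Borel functions, and $\cG:=GG^*$. We use the following conditions.

\vspace{2mm}
\noindent{\bf (A$_a$):} $a$ takes values in $\mS_\lambda$.

\vspace{1mm}
\noindent{\bf (A$_G$):} $\cG$ takes values in $\mS_\lambda$.

\vspace{1mm}
\noindent{\bf (A$_b$):} $b$ and $c$ are bounded and, for some $\eps_0\in(0,1]$,
$$
\lim_{|x|\to\infty}\ \sup_{y,\ 0\leq\eps\leq\eps_0}x\cdot(b+\eps c)(x,y)=-\infty .
$$

\noindent{\bf (A$_x$):} either $d\leq2$, or $a(\cdot,y)$ has vanishing mean oscillation (VMO), uniformly in $y$.

\vspace{2mm}
Condition {\bf (A$_x$)} enters only through the following known fact. There are $p\in(d,\infty)$ and $C$ such that, for all $x,y$ and $u\in W^{2,p}_{loc}$,
\begin{align}\label{local}
\|u\|_{W^{2,p}(B_1(x))}\leq C\big(\|\sL_0(\cdot,y)u\|_{L^p(B_2(x))}+\|u\|_{L^\infty(B_2(x))}\big).
\end{align}
This is elementary for $d=1$. For $d=2$ it is Campanato's theorem \cite{Ca}, with $p>2$ close to $2$; see also \cite{DK}. For VMO matrices see \cite{CFL}. The same $p$ and $C$ serve for all mollifications of $a$ and $b$ in $x$. We fix such a $p$.

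\begin{theorem}\label{thmP}
Assume {\bf (A$_a$)}, {\bf (A$_b$)} and {\bf (A$_x$)}, and let $m\geq1$. For every $y$ and $f\in L^p_m$, equation \eqref{poisson} has a unique solution $u\in W^{2,p}_{loc}$ of polynomial growth with $u(0)=0$. If $\eta>0$ is not an integer, $a,b\in C^\eta(L^\infty)$ and $f\in C^\eta(L^p_m)$, then for some $m'$
$$
\|u\|_{C^\eta(W^{2,p}_{m'})}+\|\bar f\|_{C^\eta_b}\leq C\|f\|_{C^\eta(L^p_m)} .
$$
\end{theorem}

Suppose that $\bar H=0$, and let $\Phi$ solve $\sL_0\Phi=-H$. Put
\begin{align*}
\hat F(y)&:=\mu^y\big(F+c\cdot\nabla_x\Phi+H\cdot\nabla_y\Phi\big),\\
\hat\cG(y)&:=\mu^y\big(\cG+\tfrac12(H\Phi^*+\Phi H^*)\big).
\end{align*}
Let $\hat Y$ be the diffusion with generator $\hat\sL:=\hat\cG:\nabla^2+\hat F\cdot\nabla$ and $\hat Y_0=Y_0^\eps$.

\begin{theorem}\label{thmD}
Assume {\bf (A$_a$)}, {\bf (A$_b$)}, {\bf (A$_G$)} and {\bf (A$_x$)}. Let $\cG\in C^\vartheta(L^\infty)$ and $F\in C^\vartheta(L^\infty_m)$, and suppose that one of the following holds.

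\noindent(i) (Averaging) $\vartheta\in(0,2)\setminus\{1\}$, $c=H=0$ and $a,b\in C^\vartheta(L^\infty)$.

\noindent(ii) (Diffusion approximation) $\vartheta\in(0,1)$, $a,b\in C^{1+\vartheta}(L^\infty)$, $c\in C^\vartheta(L^\infty)$, $H\in C^{1+\vartheta}(L^\infty_m)$ and $\bar H=0$.

\noindent Then for $T>0$, $\varphi\in C_b^{2+\vartheta}$, $\eps\leq\eps_0$ and every weak solution of \eqref{sde},
$$
\sup_{t\leq T}\big|\mE\varphi(Y^\eps_t)-\mE\varphi(\hat Y_t)\big|\leq C_T\,\eps^\vartheta .
$$
\end{theorem}

\begin{remark}
For $d\leq2$, neither the hypotheses nor the constants in these two theorems involve any regularity in $x$. The exponents are those of \cite{RX}, and we make no claim that they are optimal. Unlike \cite{RX}, we treat only autonomous coefficients and the scaling \eqref{sde}.
\end{remark}

From now on in this section $d\geq3$. Let $\sX$ be the set of all matrices
$$
a(x,y)=a_0(x)+\sum_{j=1}^{d_2}a_j(x)\tanh y_j
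$$
with values in $\mS_{12}$, where the $a_j\in C^\infty(\mR^d;\mS)$ are even. With the topology of locally uniform convergence of the $a_j$ and all their derivatives, $\sX$ is a closed convex subset of a Fr\'echet space. In particular it is a Baire space. For each $k$, the derivatives $\nabla_y^ka$ are bounded uniformly over $a\in\sX$.

For the next two theorems take $d_2=1$, $b(x)=-x/\w{x}$, $c=0$, $G=1$ and $(X_0^\eps,Y_0^\eps)=(0,0)$. We consider two slow equations:
\begin{align}
\dif Y^\eps_t&=\cos(X_t^{\eps,1})\dif t+\sqrt2\,\dif W^2_t,\label{slowA}\\
\dif Y^\eps_t&=\eps^{-1}\sin(X_t^{\eps,1})\dif t+\sqrt2\,\dif W^2_t.\label{slowD}
\end{align}
The measures $\mu^y_a$ are symmetric, so $\sin x_1$ is centered. The averaged equation for \eqref{slowA} is
$$
\dif\bar Y_t=\bar F_a(\bar Y_t)\dif t+\sqrt2\,\dif W^2_t,\qquad \bar Y_0=0,\qquad \bar F_a(y):=\mu_a^y(\cos x_1).
$$

\begin{theorem}\label{thmN}
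Let $d\geq3$, and let $\varpi:(0,\infty)\to(0,\infty)$ satisfy $\varpi(0+)=0$. Every $a$ in a residual subset of $\sX$ has the following properties.

\noindent(i) On every nondegenerate interval $J$,
$$
\sup_{y\neq y'\in J}\frac{|\bar F_a(y)-\bar F_a(y')|}{\varpi(|y-y'|)}=\infty .
$$
(ii) For the slow equation \eqref{slowA},
$$
\limsup_{\eps\to0}\frac{|\mE\tanh Y^\eps_1-\mE\tanh\bar Y_1|}{\varpi(\eps)}=\infty .
$$
(iii) For the slow equation \eqref{slowD}, and for all bounded continuous $B:\mR\to\mR$ and continuous $\Sigma:\mR\to(0,1]$, there is a sequence $\eps_n\to0$ such that $Y^{\eps_n}$ converges in law in $C(\mR_+)$ to the solution of
\begin{align}\label{target}
\dif Z_t=B(Z_t)\dif t+\sqrt{2\Sigma(Z_t)}\,\dif W_t,\qquad Z_0=0 .
\end{align}
In particular, the random variables $Y_1^\eps$ are not tight as $\eps\to0$.
\end{theorem}

A matrix with these properties oscillates more and more rapidly as $|x|\to\infty$. The failure also occurs with measurable matrices that are constant outside a ball. Define $\sX'$ like $\sX$, but with even Borel functions $a_0,a_1$ such that $a=I$ for $|x|\geq1$. We give $\sX'$ the $L^1$ distance, for which it is complete.

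\begin{theorem}\label{thmM}
Let $d\geq3$. For every $a$ in a residual subset of $\sX'$, the system with slow equation \eqref{slowD} has a unique weak solution for each $\eps\in(0,1]$, and conclusion (iii) of Theorem \ref{thmN} holds.
\end{theorem}

\begin{remark}
(i) Theorems \ref{thmP}, \ref{thmD} and \ref{thmN} show that regularity in the fast variable can be dispensed with if and only if $d\leq2$. We have not tried to optimize the number $12$.

(ii) There is no conflict with \cite{RX,XZ}, where H\"older norms in $x$ are controlled. But for $d\geq3$ the constants in those papers cannot be bounded in terms of ellipticity, recurrence and $y$-derivatives alone. By Proposition \ref{dense}, this is so even among the smooth matrices that equal $I$ outside the unit ball.
\end{remark}

Both theorems are consequences of the following result, in which $d_2$ is again arbitrary. For $a\in\sX$ and an open set $O=-O\subset\mR^d$, let $\sX(a,O)$ be the set of elements of $\sX$ that coincide with $a$ for $x\notin O$.

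\begin{theorem}\label{thmU}
For $d\geq3$ there is $r=r(d)\in(0,1/2]$ with the following property. Let $a\in\sX$ equal $I$ for $x\in O$, and let
\begin{align}\label{adm}
A=a+h,\qquad h\in C_c^\infty(O\times\mR^{d_2};\mS),\quad h\text{ even in }x,\quad |h|\leq r .
\end{align}
Then there is a sequence $a_n\in\sX(a,O)$ such that the solutions of \eqref{sde} with matrix $a_n$ converge in law to the solution with matrix $A$. This holds for every fixed $\eps$, every initial point, and all bounded smooth $b,c,F,H,G$, where $G$ may be degenerate.
\end{theorem}

The point is that no bound is imposed on the $y$-derivatives of $h$.

\section{Poisson equation in the whole space}

In this section {\bf (A$_a$)} and {\bf (A$_b$)} are in force, and $p\in(d,\infty)$. We consider It\^o processes $\dif X_t=\beta_t\dif t+\sqrt{2\alpha_t}\,\dif W_t$ with $\alpha_t\in\mS_\lambda$ and $\beta_t$ bounded. They satisfy Krylov's estimate \cite[Chapter 2]{Kr}:
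\begin{align}\label{krylov}
\mE\Big(\int_s^{s+1}|g(X_t)|\dif t\,\Big|\,\sF_s\Big)\leq C\|g\|_{L^d},
\end{align}
where $g$ may be $\sF_s$-measurable. We call $X$ {\it confined} if in addition $X_t\cdot\beta_t\leq-\omega(|X_t|)$ for a fixed locally bounded function $\omega$ tending to $+\infty$. Weak solutions of \eqref{frozen}, which exist by \cite[Section 2.6]{Kr}, are confined. So are the processes $X^\eps_{\eps^2t}$, uniformly in $\eps\leq\eps_0$.

\begin{lemma}
Let $X$ be confined, $m>0$ and $q=p/(p-d)$. For $s\leq t$,
\begin{align}\label{mom}
\mE\big(\w{X_t}^m\,\big|\,\sF_s\big)\leq\w{X_s}^m+C .
\end{align}
For every process $\xi\geq0$,
\begin{align}\label{wk}
\mE\Big(\int_s^{s+1}\!\xi_t|g(X_t)|\dif t\,\Big|\,\sF_s\Big)\leq C\|g\|_{L^p_m}\Big[\mE\Big(\int_s^{s+1}\!\xi_t^q\w{X_t}^{mq}\dif t\,\Big|\,\sF_s\Big)\Big]^{1/q}.
\end{align}
\end{lemma}

\begin{proof}
Put $Z=\w{X}^2$, $n=m/2$ and $V(\tau,Z)=Z^{n+2}(Z+t-\tau)^{-2}$ for $s\leq\tau\leq t$. Then
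$$
\p_\tau V\leq\frac{2V}{Z},\qquad \frac{nV}{Z}\leq\p_ZV\leq\frac{(n+2)V}{Z},\qquad|\p_Z^2V|\leq\frac{CV}{Z^2}.
$$
The drift of $Z$ is at most $C-2\omega(|X|)$, and its quadratic variation has density at most $CZ$. Hence the drift of $V(\tau,Z_\tau)$ is nonpositive when $|X_\tau|$ is large, and is at most $C(1+t-\tau)^{-2}$ otherwise. Since $V(t,Z)=Z^n$ and $V(s,Z)\leq Z^n$, we get \eqref{mom}. For \eqref{wk}, use H\"older's inequality and apply \eqref{krylov} to $|\w{x}^{-m}g|^{p/d}$.
\end{proof}

In the next two lemmas $y$ is fixed and omitted. The first one uses no regularity, in any dimension.

\begin{lemma}\label{apriori}
Let $m\geq1$ and $f\in L^p_m$. Suppose that $u\in W^{2,p}_{loc}$ has polynomial growth, $u(0)=0$, and $\sL_0u=\kappa-f$ for a constant $\kappa$. Then
\begin{align}\label{ap1}
|\kappa|+\|u\|_{L^\infty_{m+2}}\leq C\|f\|_{L^p_m}.
\end{align}
Moreover, every weak solution $X$ of \eqref{frozen} started at $x$ satisfies
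\begin{align}\label{ap2}
\Big|\kappa-\frac1T\,\mE\int_0^Tf(X_t)\dif t\Big|\leq\frac{C}{T}\w{x}^{m+2}\|f\|_{L^p_m},\qquad T>0 .
\end{align}
The constant depends only on $d,p,m,\lambda,\|b\|_\infty$ and $\omega$.
\end{lemma}

\begin{proof}
Normalize $\|f\|_{L^p_m}=1$. The It\^o--Krylov formula \cite[Section 2.10]{Kr}, localized by means of \eqref{wk}, gives
\begin{align}\label{dynkin}
\mE u(X_T)-u(x)=\kappa T-\mE\int_0^Tf(X_t)\dif t .
\end{align}
The left side is bounded in $T$ by \eqref{mom}. Taking $x=0$ and $T\to\infty$, we obtain $|\kappa|\leq C$ from \eqref{mom} and \eqref{wk}. Thus $g:=\kappa-f$ satisfies $\|g\|_{L^p_m}\leq C$.

Choose $R$ such that $\sL_0\w{x}^{k}\leq-\w{x}^{k-2}$ for $|x|\geq R$ and $k\in\{m,m+2\}$. Let $\tau$ be the hitting time of $\bar B_R$. The function $\phi(t):=\mE[1_{t<\tau}\w{X_t}^m]$ is nonincreasing, and $\int_0^\infty\phi\leq\w{x}^{m+2}$. In particular $\tau<\infty$ almost surely. By \eqref{mom} and \eqref{wk},
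$$
\mE\int_0^\tau|g(X_t)|\dif t\leq C\sum_{k\geq0}\phi(k)\leq C\w{x}^{m+2}.
$$
Apply the It\^o--Krylov formula up to $T\wedge\tau$ and let $T\to\infty$. The term $\mE[1_{T<\tau}u(X_T)]$ tends to zero by \eqref{mom}, so
\begin{align}\label{hit}
|u(x)-\mE u(X_\tau)|\leq C\w{x}^{m+2}.
\end{align}
It follows that $\osc_{B_{2R}}u\leq\osc_{B_R}u+C$. On the other hand, the Krylov--Safonov estimate \cite[Section 9.8]{GT} gives $\osc_{B_R}u\leq\theta\osc_{B_{2R}}u+C$ with $\theta<1$. Hence $\osc_{B_R}u\leq C$, and \eqref{ap1} follows from \eqref{hit}. Now \eqref{dynkin} and \eqref{mom} give \eqref{ap2}.
\end{proof}

\begin{lemma}\label{exist}
Suppose that {\bf (A$_x$)} holds or that $a$ is continuous. For every $f\in L^p_m$ there is a unique pair $(u,\kappa)$ as in Lemma \ref{apriori}, and $\kappa=\mu(f)$. Moreover,
\begin{align}\label{kill}
\mu(\sL_0w)=0,\qquad w\in W^{2,p}_m .
\end{align}
\end{lemma}

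\begin{proof}
Uniqueness follows from \eqref{ap1}. For existence, mollify $a$ and $b$, which preserves {\bf (A$_a$)} and {\bf (A$_b$)} uniformly, and approximate $f$ in $L^p_m$ by functions in $C_c^\infty$. The approximate problems have classical solutions of polynomial growth \cite{PV1,RX}. These are bounded in $W^{2,p}_{loc}$ by \eqref{ap1} and \eqref{local}; for continuous $a$ we use \cite[Theorem 9.11]{GT} on each ball instead of \eqref{local}. A weak limit solves the equation.

By \eqref{ap1} and \eqref{ap2}, the map $f\mapsto\kappa$ is a bounded positive functional on $L^p_m$ that sends $1$ to $1$. It is therefore a probability measure. It is the limit of the time averages from every initial point, so it is the invariant measure $\mu$. Finally, \eqref{kill} is uniqueness for $f=-\sL_0w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
Let $S(y)f:=(u,\mu^y(f))$. By \eqref{ap1} and \eqref{local}, the norm of $u$ in $W^{2,p}(B_1(x))$ is at most $C\w{x}^{m+2}\|f\|_{L^p_m}$. Since $p>d$, the operator $S(y)$ is bounded from $L^p_m$ to $W^{2,p}_{m+3}\times\mR$, uniformly in $y$, for every $m\geq1$. Subtracting the equations at $y$ and $y'$ and using uniqueness, we find
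$$
S(y)-S(y')=S(y)\big[\sL_0(y)-\sL_0(y')\big]S(y'),
$$
where the bracket acts on the first component. This is the transfer formula of \cite{RX} in operator form. The map $y\mapsto\sL_0(y)$ is of class $C^\eta$ with values in the operators from $W^{2,p}_m$ to $L^p_m$. If $\eta<1$, then $S$ is $\eta$-H\"older as an operator from $L^p_m$ to $W^{2,p}_{m+6}\times\mR$. If $\eta>1$, the identity gives $\nabla_yS=S(\nabla_y\sL_0)S$, after a further increase of the weight. By induction, $S$ is of class $C^\eta$ with values in the operators from $L^p_m$ to $W^{2,p}_{m'}\times\mR$, for some $m'$. The product rule completes the proof.
\end{proof}

\section{Fluctuation estimates}

Write $z=(t,y)$ and $|z|_*=|t|^{1/2}+|y|$. For $\eta\in(0,2)\setminus\{1\}$, let $\cC^\eta(E)$ be the parabolic H\"older space $C^{\eta/2,\eta}([0,T]\times\mR^{d_2};E)$. Its elements are extended to all $t\in\mR$ by their values at $t=0$ and $t=T$. We allow the weight $m$ to increase from line to line. Since $p>d$, we have $L^\infty_m\subset L^p_{m+1}$, and $u,\nabla u\in L^\infty_m$ whenever $u\in W^{2,p}_m$.

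\begin{lemma}\label{fluct}
Assume {\bf (A$_a$)}, {\bf (A$_b$)}, {\bf (A$_G$)} and {\bf (A$_x$)}. Let $a,b\in C^\eta(L^\infty)$ and $|F|+|H|\leq C\w{x}^m$. Let $f\in\cC^\eta(L^\infty_m)$ satisfy $\bar f=0$, and let $\sL_0\Psi=-f$, with $\Psi=0$ at $x=0$. Then
$$
\Big|\mE\int_0^T\Big[f-\eps1_{\eta>1}\big(c\cdot\nabla_x\Psi+H\cdot\nabla_y\Psi\big)\Big](t,X^\eps_t,Y^\eps_t)\dif t\Big|\leq C_T\,\eps^\eta .
$$
\end{lemma}

\begin{proof}
{\bf Step 1.} The regularity of $S(y)$ shows that $\Psi\in\cC^\eta(W^{2,p}_m)$. Let $\rho$ be a smooth probability density on $\{|z|_*\leq1\}$ that is even in $y$. Let $\Psi_\eps$ and $f_\eps$ be the convolutions in $z$ with $\rho_\eps(t,y)=\eps^{-2-d_2}\rho(t/\eps^2,y/\eps)$. The usual mollification estimates give, up to a factor $C\w{x}^m$,
\begin{align*}
|f_\eps-f|+|\nabla_x\Psi_\eps-\nabla_x\Psi|&\lesssim\eps^\eta,\\
|\nabla_y\Psi_\eps-1_{\eta>1}\nabla_y\Psi|&\lesssim\eps^{\eta-1},\\
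|\p_t\Psi_\eps|+|\nabla_y^2\Psi_\eps|&\lesssim\eps^{\eta-2}.
\end{align*}
It\^o's formula applies to $\Psi_\eps$. Indeed, if we also mollify in $x$, the supremum over bounded sets of $z$ of the error in $\nabla_x^2\Psi_\eps$ tends to zero in $L^p_{loc}$, and \eqref{krylov} lets us pass to the limit. Multiply the formula by $\eps^2$ and use \eqref{mom}. The quantity to be estimated is then at most
$$
C\eps^\eta+\mE\int_0^T|R_\eps(X^\eps_t,t,Y^\eps_t)|\dif t,
$$
where
$$
R_\eps(\cdot,z):=\sL_0(y)\Psi_\eps(z)+f_\eps(z)=\int\rho_\eps(z-z')\big[\sL_0(y)-\sL_0(y')\big]\Psi(z')\dif z' .
$$

\noindent{\bf Step 2.} We have no pointwise bound for $\nabla_x^2\Psi$, so we localize in $z$. Put $\mathcal Nw=|\nabla_xw|+|\nabla_x^2w|$ and fix $z_0$. Splitting $\Psi(z')=\Psi(z_0)+[\Psi(z')-\Psi(z_0)]$, we get
$$
|R_\eps(\cdot,z)|\leq C\eps^\eta\mathcal N\Psi(z_0)+C\eps^{\eta\wedge1}\int\rho_\eps(z-z')\,\mathcal N\big(\Psi(z')-\Psi(z_0)\big)\dif z' .
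$$
Let $\xi(z)=(1+|z-z_0|_*/\eps)^{d_2+4}$. Then $\rho_\eps(z-z')\leq C\eps^{-2-d_2}\xi(z)/\xi(z')$. Hence $|R_\eps(x,z)|\leq C\xi(z)g_{z_0}(x)$, where
$$
g_{z_0}:=\eps^\eta\mathcal N\Psi(z_0)+\eps^{\eta\wedge1}\int\frac{\mathcal N(\Psi(z')-\Psi(z_0))}{\eps^{2+d_2}\,\xi(z')}\dif z' .
$$
Since $\|\Psi(z')-\Psi(z_0)\|_{W^{2,p}_m}\leq C|z'-z_0|_*^{\eta\wedge1}$, Minkowski's inequality gives
$$
\|g_{z_0}\|_{L^p_m}\leq C\big(\eps^\eta+\eps^{2(\eta\wedge1)}\big)\leq C\eps^\eta .
$$
On the interval $[t_k,t_k+\eps^2]$, where $t_k=k\eps^2$, take $z_0=(t_k,Y^\eps_{t_k})$. By \eqref{mom}, all moments of $\eps^{-1}|Y^\eps_t-Y^\eps_{t_k}|$, and hence of $\xi(t,Y_t^\eps)$, are bounded there. We apply \eqref{wk} on the fast time scale and find that the interval contributes at most $C\eps^{2+\eta}$. Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Theorem \ref{thmP}, $\hat F,\hat\cG\in C^\vartheta_b$. For $\ell\in\mR^{d_2}$, identity \eqref{kill} applied to $(\ell\cdot\Phi)^2$ gives
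\begin{align}\label{pos}
\mu^y\big((\ell\cdot H)(\ell\cdot\Phi)\big)=\mu^y\big(a\nabla_x(\ell\cdot\Phi)\cdot\nabla_x(\ell\cdot\Phi)\big)\geq0 .
\end{align}
Thus $\hat\cG\geq\lambda^{-1}I$. By Schauder theory \cite[Chapter IV]{LSU}, the problem $(\p_t+\hat\sL)v=0$, $v(T,\cdot)=\varphi$, has a solution in $C_b^{1+\vartheta/2,2+\vartheta}$. It\^o's formula gives
$$
\mE\varphi(Y^\eps_T)-\mE\varphi(\hat Y_T)=\mE\int_0^T\big[g_0+\eps^{-1}H\cdot\nabla v\big](t,X^\eps_t,Y^\eps_t)\dif t,
$$
where $g_0=\p_tv+F\cdot\nabla v+\cG:\nabla^2v\in\cC^\vartheta(L^\infty_m)$. In case (i) we have $\bar g_0=0$, and Lemma \ref{fluct} applies directly.

In case (ii), apply the lemma with $\eta=1+\vartheta$, $f=H\cdot\nabla v$ and $\Psi=\Phi\cdot\nabla v$. Up to an error $C\eps^\vartheta$, the integrand becomes
$$
g=g_0+(c\cdot\nabla_x+H\cdot\nabla_y)(\Phi\cdot\nabla v)\in\cC^\vartheta(L^\infty_m).
$$
Since $\bar g=(\p_t+\hat\sL)v=0$, a second application with $\eta=\vartheta$ gives the bound. All constants are uniform for bounded $T$.
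\end{proof}

\section{Laminates}

From here on $d\geq3$. We identify $y$ with the point $(\tanh y_1,\dots,\tanh y_{d_2})$ of $K:=[-1,1]^{d_2}$. Let $\cP$ be the convex set of affine maps from $K$ to $\mS_{12}$. Thus $\sX$ consists of the even smooth maps from $\mR^d$ to $\cP$.

\subsection{The lamination hull}
For a unit vector $e$, write $A_e=e\cdot Ae$. The {\it laminate} of two positive definite matrices in direction $e$, with proportion $\theta\in(0,1)$, is
\begin{align}\label{lam}
\mathrm L_e^\theta(A,B):=\frac{\theta A/A_e+(1-\theta)B/B_e}{\theta/A_e+(1-\theta)/B_e}.
\end{align}
It is a convex combination of $A$ and $B$, and it is homogeneous of degree one in $(A,B)$. We apply it pointwise to functions on $K$, with $e$ and $\theta$ constant. Let $\cA_0=\cP$, and let $\cA_{k+1}\supset\cA_k$ be the set of laminates of two elements of $\cA_k$. Let $\cA$ be the closure of $\bigcup_k\cA_k$ in $C(K;\mS_{12})$. It is stable under lamination.

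Fix an orthonormal triple $\se_1,\se_2,\se_3$ in $\mR^d$, and let $\Pi$ be the orthogonal projection onto its span. Put $N_i=3\se_i\otimes\se_i-\Pi$.

\begin{lemma}\label{free}
For $\gamma\in\{2/3,2\}$, $i\in\{1,2,3\}$ and every continuous $s:K\to[0,3/4]$, we have $\gamma(I+sN_i)\in\cA$.
\end{lemma}

\begin{proof}
For a positive vector $\mathbf u=(u_1,u_2,u_3)$, put
$$
[\mathbf u]=[u_1:u_2:u_3]:=\gamma\Big(\frac{3}{u_1+u_2+u_3}\sum_iu_i\,\se_i\otimes\se_i+I-\Pi\Big).
$$
These matrices form a convex set, and \eqref{lam} becomes
\begin{align}\label{proj}
\mathrm L^\theta_{\se_i}([\mathbf u],[\mathbf v])=\big[\theta\mathbf u/u_i+(1-\theta)\mathbf v/v_i\big].
\end{align}
We have $[u:1:1]=\gamma(I+sN_1)$ with $s=(u-1)/(u+2)$, and $s\in[0,3/4]$ corresponds to $u\in[1,10]$. For $1\leq u\leq22$ the spectrum of $[u:1:1]$ lies in $[1/12,11/2]$, so this matrix belongs to $\mS_{12}$.

Let $\cU$ be the set of $u\in C(K;[1,10])$ such that $[u:1:1]$, $[1:u:1]$ and $[1:1:u]$ all lie in $\cA$. We must show that $\cU=C(K;[1,10])$. The set $\cU$ is closed. It is convex, because by \eqref{proj} laminating $[u:1:1]$ and $[v:1:1]$ in direction $\se_2$ gives $[\theta u+(1-\theta)v:1:1]$. It contains every $u\in C(K;[1,10])$ for which $(u-1)/(u+2)$ is affine. In particular it contains the constants in $[1,10]$, as well as a strictly increasing and a strictly decreasing function of each coordinate.

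\vspace{1mm}
\noindent{\bf Step 1.} We construct a bistable map that preserves $\cU$. Let $u\in\cU$. By \eqref{proj}, the following functions belong to $\cA$:
\begin{align*}
P_1&:=\mathrm L_{\se_1}^{1/2}\big([1:1:u],[1:22:1]\big)=[2:23:u+1],\\
P_2&:=\mathrm L_{\se_3}^{1/2}\big([u:1:1],P_1\big)=[u^2+u+2:u+24:2u+2].
\end{align*}
So does $P_2'$, obtained by exchanging the indices $2$ and $3$. Therefore $\cA$ also contains
\begin{align*}
P_3&:=\mathrm L_{\se_1}^{1/2}(P_2,P_2')=[1:w:w],\qquad w=\frac{3u+26}{2(u^2+u+2)},\\
P_4&:=\mathrm L_{\se_1}^{4/15}\big(P_3,[22:1:1]\big)=[\Gamma(u):1:1],
\end{align*}
where $1/\Gamma(u)=4w/15+1/30$. That is,
$$
\Gamma(u)=\frac{30(u^2+u+2)}{u^2+13u+106}=u-\frac{(u-1)(u-6)(u-10)}{u^2+13u+106}.
$$
Since $w$ is decreasing in $u>0$, the map $\Gamma$ is increasing. It maps $[1,10]$ onto itself. Its iterates converge to $1$ on $[1,6)$ and to $10$ on $(6,10]$. Permuting the indices, we conclude that $\Gamma\circ u\in\cU$.

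\vspace{1mm}
\noindent{\bf Step 2.} Suppose that some $v\in C(K;[1,10])$ is not in $\cU$. By the Hahn--Banach theorem there is a finite signed measure $\nu$ on $K$ such that
\begin{align}\label{sep}
\int v\,\dif\nu>\sup_{u\in\cU}\int u\,\dif\nu .
\end{align}
Let $\cU'$ be the closure of $\cU$ in $L^1(|\nu|)$. It is convex and invariant under $\Gamma$. Call a Borel set $E$ {\it good} if $u_E:=1+9\cdot1_E$ belongs to $\cU'$.

Let $u\in\cU'$ and $t\in(1,10)$, with $|\nu|(u=t)=0$. The function
$$
6+\frac{u-t}{3}=\frac13\,u+\frac23\cdot\frac{18-t}{2}
$$
lies in $\cU'$, and its iterates under $\Gamma$ converge to $u_{\{u>t\}}$ almost everywhere. Hence $\{u>t\}$ is good. In particular, the intersections of $K$ with coordinate half-spaces whose boundary is $|\nu|$-null are good. If $E$ and $E'$ are good, we take $u=(u_E+u_{E'})/2$ with $t=3$ or $t=8$, and find that $E\cup E'$ and $E\cap E'$ are good. So all finite unions of boxes with $|\nu|$-null faces are good. Such unions approximate every Borel set in $|\nu|$-measure, so every Borel set is good. If $E$ is a positive set in the Hahn decomposition of $\nu$, then $\int u_E\,\dif\nu\geq\int v\,\dif\nu$. This contradicts \eqref{sep}.
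\end{proof}

\begin{proposition}\label{hull}
There is $r=r(d)\in(0,1/2]$ such that $\cA$ contains every $A\in C(K;\mS)$ with $|A-I|\leq r$.
\end{proposition}

\begin{proof}
The map $\kappa(A)=(A,1)/A^{11}$ is a homeomorphism from the positive definite matrices onto an open subset of the hyperplane $\{(M,\tau)\in\mS\times\mR:M^{11}=1\}$. It turns lamination in the first coordinate direction into convex combination. Hence $\kappa(\cA)$ is convex. For $N$ and $\gamma$ as in Lemma \ref{free},
$$
\kappa\big(\gamma(I+sN)\big)=(I,1/\gamma)+\frac{s}{1+sN^{11}}\,v_\gamma(N),
$$
where $v_\gamma(N):=(N-N^{11}I,-N^{11}/\gamma)$. Since $-1\leq N^{11}\leq2$, the lemma shows that $(I,1/\gamma)+t\,v_\gamma(N)\in\kappa(\cA)$ for every continuous $t:K\to[0,3/10]$.

Choose finitely many orthonormal triples whose matrices $N_i$ span the traceless symmetric matrices. List all the corresponding vectors $v_\gamma(N_i)$, for both values of $\gamma$, as $v_1,\dots,v_n$. They sum to zero, because $N_1+N_2+N_3=0$ for each triple. They span $\{M^{11}=0\}\times\mR$. Indeed, $v_2(N)-v_{2/3}(N)=(0,N^{11})$, and $N\mapsto N-N^{11}I$ maps the traceless matrices onto $\{M^{11}=0\}$. The two values of $1/\gamma$ have mean $1$. By convexity,
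$$
\kappa(I)+\frac1n\sum_jt_jv_j\in\kappa(\cA)\qquad\text{for all continuous }t_j:K\to[0,3/10].
$$
Choose linear forms $\ell_j$ with $\frac1n\sum_j\ell_j(v)v_j=v$ for $v\in\{M^{11}=0\}\times\mR$. If $r$ is small, the functions $t_j=3/20+\ell_j(\kappa(A)-\kappa(I))$ take values in $[0,3/10]$, and the last display gives $A\in\cA$.
\end{proof}

\subsection{Approximation of the dynamics}
For functions of $(x,y)$, put
$$
[g]:=\big\|\sup_y|g(\cdot,y)|\big\|_{L^d},\qquad\|w\|_*:=\sup\big(|w|+|\nabla_xw|+|\nabla_yw|+|\nabla_y^2w|\big).
$$
We use the following form of the perturbed test function method of \cite{PSV}. Fix $\eps$, the initial point, and bounded smooth $b,c,F,H,G$. Let $\sL^A$ be the generator of \eqref{sde} with matrix $A$.

\begin{lemma}\label{ptf}
Let $A_n$ and $A$ be smooth with values in $\mS_{12}$. Suppose that for each $\varphi$ in a subset of $C_c^\infty$ that is dense for the $C^2_b$ norm, there are $\varphi_n\in C_c^\infty$ such that
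$$
\sL^{A_n}\varphi_n-\sL^A\varphi=g_n+g_n',\qquad\|\varphi_n-\varphi\|_\infty+\|g_n\|_\infty+[g_n']\to0 .
$$
Then the solutions of \eqref{sde} with matrix $A_n$ converge in law to the solution with matrix $A$.
\end{lemma}

\begin{proof}
The laws are tight because the coefficients are uniformly bounded. By \eqref{krylov} for the fast component, $\mE\int_0^T|g'_n|(X_t,Y_t)\dif t\leq C[g_n']$. Hence every limit point solves the martingale problem for $\sL^A$, which is well posed because the coefficients are bounded and locally Lipschitz.
\end{proof}

A {\it field} is an even Borel map from $\mR^d$ to $C(K;\mS_{12})$. For a set $\cC$ of fields, write $A\in\cl\cC$ if the following holds. For every $\delta>0$ and every finite family of functions $\varphi\in C_c^\infty(\mR^{d+d_2})$, there are a field $A'\in\cC$ and corresponding functions $\varphi'\in C_c^\infty$ with
\begin{align}\label{close}
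\|\varphi'-\varphi\|_*+\big[A':\nabla_x^2\varphi'-A:\nabla_x^2\varphi\big]<\delta .
\end{align}
The triangle inequality gives $\cl\cl\cC=\cl\cC$. Taking $\varphi'=\varphi$, we see that $\cl\cC$ contains the almost everywhere limits of sequences in $\cC$.

\begin{lemma}\label{onelayer}
Suppose that the field $A$ equals $\bar A=\mathrm L^\theta_e(B_1,B_2)$ on a bounded symmetric Borel set $E$, where $B_1,B_2\in C(K;\mS_{12})$. Then $A\in\cl\cC$, where $\cC$ is the set of fields that equal $A$ off $E$ and take only the values $B_1,B_2$ on $E$.
\end{lemma}

\begin{proof}
Let $\zeta(s)=1/\theta$ if $s$ is within $\theta/2$ of an integer, and $\zeta(s)=-1/(1-\theta)$ otherwise. This function is even, $1$-periodic and has mean zero. Define $A_n\in\cC$ on $E$ to be $B_1$ where $\zeta(ne\cdot x)>0$ and $B_2$ elsewhere. By \eqref{lam},
$$
M:=\theta\,\frac{\bar A-B_1}{(B_1)_e}=-(1-\theta)\frac{\bar A-B_2}{(B_2)_e}.
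$$
So for a test function $\varphi$, and $g_0:=1_E\,M:\nabla_x^2\varphi$, we have everywhere
$$
(A_n-A):\nabla_x^2\varphi+(A_n)_e\,\zeta(ne\cdot x)\,g_0=0 .
$$
The function $g_0$ is the product of $1_E$ and a continuous function with compact support. We can therefore choose $g\in C_c^\infty$ with $[g-g_0]$ small. Then choose a smooth $1$-periodic $\Theta$ such that $\Theta''$ is close to $\zeta$ in $L^d(0,1)$. Put
$$
\varphi_n=\varphi+n^{-2}\Theta(ne\cdot x)\,g(x,y).
$$
Then $\|\varphi_n-\varphi\|_*\to0$. Moreover $\nabla_x^2(\varphi_n-\varphi)=\Theta''(ne\cdot x)\,g\,e\otimes e+O(1/n)$, with support in a fixed compact set. Hence
\begin{align*}
&\limsup_{n\to\infty}\big[A_n:\nabla_x^2\varphi_n-A:\nabla_x^2\varphi\big]\\
&\qquad\leq12\Big(\|\zeta\|_\infty[g-g_0]+[g]\,\|\Theta''-\zeta\|_{L^d(0,1)}\Big).
\end{align*}
The right side is as small as we wish. Since $A_n$ does not depend on $\varphi$, one large $n$ serves for any finite family.
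\end{proof}

\begin{proof}[Proof of Theorem \ref{thmU}]
Let $E\subset O$ be the projection of the support of $h$ onto $\mR^d$. It is compact and symmetric. Let $\cC_k$ be the set of fields that equal $a$ off $E$ and take finitely many values on $E$, all in $\cA_k$. By Proposition \ref{hull}, $A(x,\cdot)\in\cA$ for $x\in E$, so $A$ is a uniform limit of elements of $\bigcup_k\cC_k$. Applying Lemma \ref{onelayer} to one level set after another, we get $\cC_{k+1}\subset\cl\cC_k$. Therefore $A\in\cl\cC_0$.

Let $a'\in\cC_0$, and let $\rho_\delta$ be an even mollifier in $x$. Recall that $a=I$ on $O$ and that $\cP$ is convex. Hence $a+(a'-a)*\rho_\delta$ belongs to $\sX(a,O)$ for small $\delta$, and it converges to $a'$ almost everywhere. Thus $A\in\cl\sX(a,O)$.

Take a sequence of test functions that is dense in $C_c^\infty$ for the $C_b^2$ norm. Choose $a_n\in\sX(a,O)$ satisfying \eqref{close} with $\delta=1/n$ for the first $n$ of them. All terms of $\sL^{a_n}$ other than $\eps^{-2}a_n:\nabla_x^2$ are independent of $n$ and controlled by $\|\cdot\|_*$. Lemma \ref{ptf} now gives the result.
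\end{proof}

\section{Diffusion approximations in dimension three and higher}

We now work in the setting of Theorem \ref{thmN}. For a smooth matrix $A$ with values in $\mS_{12}$, let $P^\eps_A$ be the law of $Y^\eps$ for the slow equation \eqref{slowD}. For \eqref{slowA}, put $\err_\eps(A)=|\mE\tanh Y_1^\eps-\mE\tanh\bar Y_1|$.

\subsection{Continuity properties}
Consider a non-explosive diffusion on $\mR$, started at $0$, with generator $D\p^2+B\p$, where $D>0$ and $B$ are continuous. A {\it potential} is a primitive $V$ of $B/D$. The scale and speed functions are
$$
\mathsf s(y)=\int_0^ye^{-V},\qquad\mathsf m(y)=\int_0^ye^{V}/D .
$$
The following fact goes back to Stone \cite{St}.

\begin{lemma}\label{stone}
If the scale and speed functions of a sequence of such diffusions converge pointwise to those of another one, then the diffusions converge in law in $C(\mR_+)$.
\end{lemma}

\begin{proof}
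By monotonicity the convergence is locally uniform. Let $W$ be a Brownian motion with jointly continuous local time $L$. Each diffusion can be realized as $\mathsf s^{-1}(W_{\tau(t)})$, where $\tau$ is the inverse of the clock $t\mapsto\frac12\int L_t^{\mathsf s(y)}\dif\mathsf m(y)$. Until $W$ leaves a given compact subinterval of the range of the limiting scale function, the clocks converge uniformly to a continuous strictly increasing limit. The limiting diffusion does not explode, so the paths converge locally uniformly, almost surely.
\end{proof}

\begin{lemma}\label{cont}
Suppose that $a_n\to A$ in $\sX$, or that $a_n$ and $A$ are as in Theorem \ref{thmU}. Then for all $y$ and $\eps$,
$$
\bar F_{a_n}(y)\to\bar F_A(y),\qquad P^\eps_{a_n}\to P^\eps_A,\qquad\err_\eps(a_n)\to\err_\eps(A).
$$
\end{lemma}

\begin{proof}
In both cases the solutions of \eqref{sde} converge in law; in the first case use Lemma \ref{ptf} with $\varphi_n=\varphi$. This includes the frozen equation, which is \eqref{sde} with $\eps=1$ and $c=F=H=G=0$. The constant in \eqref{ap2} is the same for all our matrices. So the convergence of the time averages for each $T$ implies $\bar F_{a_n}(y)\to\bar F_A(y)$. The same argument shows that each of these functions is continuous in $y$. By Lemma \ref{stone}, the averaged processes converge as well.
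\end{proof}

\subsection{Two local perturbations}
In this subsection $a\in\sX$ equals $I$ outside a ball and on a nonempty open set $O=-O$. All derivatives of $a$ are then bounded. For even $h_1,h_2\in C_c^\infty(O;\mS)$ and small $\xi\in\mR^2$, consider the matrix
$$
a(x,y)+\xi_1h_1(x)+\xi_2h_2(x).
$$
Let $\mu_{y,\xi}$ be its invariant measure. Let $\Phi_{y,\xi}$ be the solution of the Poisson equation for $H=\sin x_1$ that vanishes at $0$. By Theorem \ref{thmP}, applied with parameter $(y,\xi)$, both depend smoothly on $(y,\xi)$. Define a function and a one-form on the parameter space by
$$
D(y,\xi):=1+\mu_{y,\xi}(H\Phi_{y,\xi}),\qquad\Omega:=D^{-1}\mu_{y,\xi}\big(H\,\dif_{y,\xi}\Phi_{y,\xi}\big).
$$
By \eqref{pos}, $D\geq1$. We write $\Omega_1,\Omega_2$ for the coefficients of $\dif\xi_1,\dif\xi_2$, and $\p_i$ for $\p/\p\xi_i$.

\begin{lemma}\label{pert}
Let $y_0\in\mR$.

\noindent(i) One can choose $h_1$ so that $j(y,t):=\mu_{y,(t,0)}(\cos x_1)$ satisfies $\p_tj=0$ and $\p_t^2j>0$ at $(y_0,0)$.

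\noindent(ii) One can choose $h_1,h_2$ so that $\p_1\Omega_2-\p_2\Omega_1>0$ at $(y_0,0)$.
\end{lemma}

\begin{proof}
Let $\sL$ and $\mu$ be the generator and the invariant measure for $a(\cdot,y_0)$. Take $f=\cos x_1$ in (i) and $f=\sin x_1$ in (ii). Let $\Psi$ solve $\sL\Psi=\mu(f)-f$ with $\Psi(0)=0$. It is smooth, and by uniqueness it has the parity of $f$.

The Hessian of $\Psi$ cannot vanish on a ball. Otherwise $\mu(f)-f=b\cdot\ell$ there for a constant vector $\ell$, and hence everywhere by analyticity. This is impossible, since $b$ has a limit along the $x_1$-axis and $f$ does not. So there is a ball $U\subset O$, disjoint from $-U$, on which neither $\nabla^2\Psi$ nor $\sin x_1$ vanishes.

Choose an even $\chi\in C_c^\infty(U\cup-U)$ whose Hessian is not parallel to $\nabla^2\Psi$ at some point. Let $h$ be the pointwise component of $\nabla^2\chi$ orthogonal to $\nabla^2\Psi$. It is smooth and even. Since $\mu$ has a positive density,
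$$
h:\nabla^2\Psi=0,\qquad\mu(h:\nabla^2\chi)=\mu(|h|^2)>0 .
$$
For $g\in C_c^\infty(U\cup-U)$ with the parity of $f$, the matrix $k_g:=g\nabla^2\Psi/|\nabla^2\Psi|^2$ is even and satisfies $k_g:\nabla^2\Psi=g$. For any choice of $h_1$, write $\mu_t=\mu_{y_0,(t,0)}$. By \eqref{kill},
\begin{align}\label{resp}
-\mu_t(\sL w)=t\,\mu_t(h_1:\nabla^2w),\qquad w\in\{\Psi,\chi\}.
\end{align}

(i) Take $h_1=Nh-k_{\sL\chi}$, with $N$ so large that $\mu(h_1:\nabla^2\chi)>0$. Then $h_1:\nabla^2\Psi=-\sL\chi$. Using \eqref{resp} twice, we get
$$
\mu_t(f)-\mu(f)=-\mu_t(\sL\Psi)=-t\,\mu_t(\sL\chi)=t^2\mu_t(h_1:\nabla^2\chi).
$$

(ii) Here $\Psi=\Phi_{y_0,0}$. The function $\psi:=-\sL\chi/H$ is odd, belongs to $C_c^\infty(U\cup-U)$, and satisfies $\mu(H\psi)=0$. Take $h_1=h$ and $h_2=-k_{\sL\psi}$. Differentiating the Poisson equation at $(y_0,0)$ gives $\sL\p_i\Phi=-h_i:\nabla^2\Psi$. By uniqueness, $\p_1\Phi=0$ and $\p_2\Phi=\psi$ at that point. In particular $\Omega_1=\Omega_2=0$ there, so derivatives of $D$ do not contribute to $\p_1\Omega_2-\p_2\Omega_1$. The terms containing $\p_1\p_2\Phi$ cancel. What remains is, by \eqref{resp},
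$$
D\,(\p_1\Omega_2-\p_2\Omega_1)=\frac{\dif}{\dif t}\Big|_{t=0}\mu_t(H\psi)=\mu(h:\nabla^2\chi)>0 .\qedhere
$$
\end{proof}

\begin{proposition}\label{dense}
Let $a$ and $O$ be as above, and let $N\geq1$.

\noindent(i) For every nondegenerate interval $J$, some $a'\in\sX(a,O)$ violates
\begin{align}\label{modul}
|\bar F_{a'}(y)-\bar F_{a'}(y')|\leq N\varpi(|y-y'|)\quad\text{for all }y\neq y'\in J .
\end{align}
(ii) Some $a'\in\sX(a,O)$ violates
\begin{align}\label{rate}
\err_\eps(a')\leq N\varpi(\eps)\quad\text{for all }\eps\leq1/N .
\end{align}
(iii) If $Q$ is the law of a diffusion \eqref{target}, there are $a'\in\sX(a,O)$ and $\eps<1/N$ with $\dist(P^\eps_{a'},Q)<1/N$.
\end{proposition}

\begin{proof}
Call a matrix $A$ of the form \eqref{adm} {\it admissible}. By Theorem \ref{thmU} and Lemma \ref{cont}, it suffices in each case to find an admissible $A$ in place of $a'$. Let $\zeta:\mR\to[0,1]$ be smooth and supported in $(-1,1)$, with $\zeta(0)=1$.

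\vspace{1mm}
(i) Let $y_0$ be an interior point of $J$, and take $h_1$ from Lemma \ref{pert}(i). Fix a small $t>0$ with $j(y_0,t)>j(y_0,0)$. The matrix $A=a+t\zeta((y-y_0)/\delta)h_1$ is admissible. As $\delta\to0$,
$$
\bar F_A(y_0)-\bar F_A(y_0+\delta)=j(y_0,t)-j(y_0+\delta,0)\longrightarrow j(y_0,t)-j(y_0,0)>0 .
$$
This violates \eqref{modul} for small $\delta$.

\vspace{1mm}
(ii) Take $h_1$ from Lemma \ref{pert}(i) with $y_0=0$. Fix $\delta>0$ such that $\delta|h_1|\leq r$ and $\p_t^2j>0$ on $[-\delta,\delta]^2$. Put $t(y)=\delta\zeta(y/\delta)$ and
$$
A_n=a+t(y)\sin(ny)\,h_1(x).
$$
Suppose that \eqref{rate} holds for $a$ and for all $A_n$. For fixed $\eps$, the test functions
$$
\varphi_n=\varphi+(n\eps)^{-2}\,t(y)\sin(ny)\,h_1:\nabla_x^2\varphi
$$
satisfy $\sL^{A_n}\varphi_n=\sL^a\varphi+O(1/n)$ uniformly. By Lemma \ref{ptf}, the solution of the coupled system with matrix $A_n$ converges in law to the one with matrix $a$. On the other hand, $\bar F_{A_n}(y)=j(y,t(y)\sin ny)$ converges weakly to
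$$
F_*(y):=\frac1{2\pi}\int_0^{2\pi}j\big(y,t(y)\sin\theta\big)\dif\theta .
$$
Let $\bar Y$ and $Y^*$ solve the averaged equation with drifts $\bar F_a$ and $F_*$, driven by the same Brownian motion. By Lemma \ref{stone}, we can let $n\to\infty$ in \eqref{rate} for $A_n$. Combining the result with \eqref{rate} for $a$, we obtain
$$
|\mE\tanh Y^*_1-\mE\tanh\bar Y_1|\leq2N\varpi(\eps),\qquad\eps\leq1/N .
$$
So the left side vanishes. But Jensen's inequality gives $F_*\geq\bar F_a$, with strict inequality at $0$. Both drifts are Lipschitz, so $Y_1^*>\bar Y_1$ almost surely. This is a contradiction.

\vspace{1mm}
(iii) An admissible $A$ has bounded derivatives of all orders, and $H$ is centered. The classical diffusion approximation \cite{PV2} therefore applies. As $\eps\to0$, the laws $P^\eps_A$ converge to the law $Q_A$ of the diffusion with generator $D_A\p^2+B_A\p$, where
$$
D_A=1+\mu^y_A(H\Phi_A),\qquad B_A=\mu^y_A(H\p_y\Phi_A).
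$$
It remains to show that $Q$ is a limit of laws $Q_A$. Fix a potential $V_a$ for $Q_a$, and normalize the potential $V_A$ of $Q_A$ by $V_A=V_a$ near $-\infty$. Let $\mathcal H$ be the closure, for locally uniform convergence, of the set of pairs of scale and speed functions of the laws $Q_A$. By Lemma \ref{stone}, it suffices to show that $\mathcal H$ contains the pair of $Q$.

\vspace{1mm}
\noindent{\bf Step 1.} We create a jump of any size $\ell\in\mR$ in the potential at any point $y_0$. Take $h_1,h_2$ from Lemma \ref{pert}(ii). In the plane $y=y_0$, consider circles through $\xi=0$. By Green's formula, the integral of $\Omega$ over such a circle is nonzero when the radius is small. It depends continuously on the radius and tends to zero with it. Run a suitable circle many times, in one direction or the other. This gives a smooth loop $\xi:\mR\to\mR^2$, vanishing outside $(0,1)$, along which $|\xi_1h_1+\xi_2h_2|\leq r$ and $\Omega$ has integral $\ell$. The matrix
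$$
A=a+\xi_1\Big(\frac{y-y_0}\delta\Big)h_1+\xi_2\Big(\frac{y-y_0}\delta\Big)h_2
$$
is admissible. By the chain rule, $V_A'\,\dif y$ is the pullback of $\Omega$ under the map $y\mapsto(y,\xi((y-y_0)/\delta))$. As $\delta\to0$, the function $V_A-V_a$ therefore stays bounded and converges pointwise to $\ell1_{\{y>y_0\}}$. Also $D_A\geq1$, and $D_A=D_a$ outside $[y_0,y_0+\delta]$.

\vspace{1mm}
\noindent{\bf Step 2.} Loops can be inserted at finitely many points at once, since for small $\delta$ they occupy disjoint intervals. Hence $\mathcal H$ contains the pair
\begin{align}\label{pair}
\Big(\int_0^ye^{-V},\ \int_0^ye^V/D_a\Big)
\end{align}
whenever $V-V_a$ is a step function with compact support. By dominated convergence, it contains \eqref{pair} for every locally bounded Borel function $V$.

\vspace{1mm}
\noindent{\bf Step 3.} Let $V_*$ be a potential for $Q$. Since $\Sigma\leq1\leq D_a$, there is a continuous $q\geq0$ with $\cosh^2q=D_a/\Sigma$. Put
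$$
V_n=V_*+\log\cosh q+q\operatorname{sign}(\sin ny).
$$
Then, weakly on bounded intervals,
$$
e^{-V_n}\rightharpoonup e^{-V_*},\qquad\frac{e^{V_n}}{D_a}\rightharpoonup\frac{e^{V_*}\cosh^2q}{D_a}=\frac{e^{V_*}}{\Sigma}.
$$
These are the densities of the scale and speed functions of $Q$. So the pair of $Q$ belongs to $\mathcal H$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thmN}]
Let $\mathcal V\subset\sX$ be open and nonempty, and let $a^0\in\mathcal V$. For some ball centered at $0$, every element of $\sX$ that agrees with $a^0$ on this ball lies in $\mathcal V$. Interpolate between $a^0$ and $I$ with an even cutoff function. We obtain $a\in\sX$ and $O=\{|x|>R\}$ such that $a=I$ on $O$ and $\sX(a,O)\subset\mathcal V$.

Choose a countable dense family $(Q_k)$ in the set of laws of the diffusions \eqref{target}. Consider the following subsets of $\sX$, where $N,k$ are positive integers and $J$ is an interval with rational endpoints:
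\begin{itemize}
\item the set where \eqref{modul} fails;
\item the set where \eqref{rate} fails;
\item the set where $\dist(P^\eps_{a'},Q_k)<1/N$ for some $\eps<1/N$.
\end{itemize}
These sets are open by Lemma \ref{cont}. By Proposition \ref{dense} each of them meets $\mathcal V$, so they are dense. Every $a$ in their intersection satisfies (i) and (ii), and every $Q_k$ is a limit point of $P_a^\eps$ as $\eps\to0$. The set of limit points is closed, which gives (iii). Finally, the limit points include Brownian motions with arbitrarily large constant drift, so $Y_1^\eps$ is not tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}]
For $a\in\sX'$, let $\mathcal S(a,\eps)$ be the set of laws of weak solutions $(X^\eps,Y^\eps)$. It is nonempty by \cite[Section 2.6]{Kr}. Suppose that $a_n\to a$ in $\sX'$, $\eps_n\to\eps>0$ and $P_n\in\mathcal S(a_n,\eps_n)$. Then $(P_n)$ is tight, and its limit points lie in $\mathcal S(a,\eps)$. Indeed, \eqref{krylov} holds uniformly in $n$ and passes to the limit. It allows us to replace $a_n$ and $a$ in the martingale problem by one continuous matrix, with an arbitrarily small error. So $\mathcal S$ is upper semicontinuous with compact values. Consequently the following subsets of $\sX'$ are open:
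\begin{itemize}
\item the set where $\mathcal S(a,\eps)$ has diameter less than $1/N$ for all $\eps\in[1/N,1]$;
\item the set where, for some $\eps<1/N$, the $Y$-marginal of every element of $\mathcal S(a,\eps)$ is at distance less than $1/N$ from $Q_k$.
\end{itemize}
The first set contains $\sX\cap\sX'$, which is dense in $\sX'$. Every nonempty open subset of $\sX'$ contains a set $\sX(a,O)$, where $a\in\sX\cap\sX'$ equals $I$ on a small ball $O$ centered at $0$. So the second set is dense by Proposition \ref{dense}(iii). Intersecting over $N$ and $k$ proves the theorem.
\end{proof}

\end{document}
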